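# Global selection of stationary patterns and temporal oscillations by time-delayed feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** The competition between Turing patterns and oscillations under delayed feedback is analyzed in a semiconductor reaction-diffusion model, without linearizing the dynamics or assuming proximity to a Turing-Hopf point. In an explicit window of gains, independent of the domain, feedback on one variable makes every solution converge to a steady state. When the uniform state is Turing unstable, the limit is generically a pattern. The upper end of the window is asymptotically exact at short delay, and the lower end is asymptotically exact near the Turing onset. On convex domains, feedback on the other variable destabilizes every stationary pattern, at any delay. At large gain and short delay it also stabilizes a uniform oscillation.

## I. INTRODUCTION

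Extended systems far from equilibrium can order in space through a Turing instability, or in time through a Hopf instability [1]. When both are present, stationary patterns, oscillations and mixed states compete. A well-studied example is the Wacker–Schöll model of charge transport in a layered semiconductor [2,3].

Pyragas feedback [4] is a natural way to influence this competition, because it leaves every steady state in place. It can stabilize a focus [5] and can change the patterns of reaction-diffusion systems [6], although it is restricted by the odd-number limitation [7]. Wang and Ren [8] applied it to the semiconductor model. They expanded to first order in the delay and compared the linear growth rates of the Turing and Hopf modes. From this and from simulations they concluded that feedback can switch between the two. Later, normal forms at Turing-Hopf points of delayed reaction-diffusion systems were derived [9,10]. These give rigorous information about small solutions near the bifurcation point.

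Global results are known in related settings. Chen, Jimbo and Morita [11] found a Lyapunov function for delay-free FitzHugh–Nagumo systems. Their condition relies on a linear self-decay of the slow variable, which is missing here. Yanagida [12] extended the Casten–Holland–Matano instability theorem [13] to delay-free skew-gradient systems. Frequency inequalities for slope-restricted nonlinearities go back to Yakubovich [14]. They have been used for systems with many equilibria [15], and related methods exist for parabolic and delay equations [16]. To our knowledge, none of these works decides the outcome of the competition in the delayed model.

Can feedback decide that outcome for arbitrary initial data? In this paper we prove that it can force every solution to become stationary (Theorem 2), and that it can leave no stationary state stable (Theorem 1). The first proof combines the multipliers of [14] with Simon's convergence method [17]. The second uses the test functions of [12,13].

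## II. MODEL AND ANALYSIS

With $w=v-u$ and $\varphi(w)=w/(1+w^2)$, the model of [8] is

$$
\begin{aligned}
u_t&=\varphi(w)-Tu+D_u\Delta u+g_u[u(t-\tau)-u(t)],\\
v_t&=\alpha(j_0-w)+D_v\Delta v+g_v[v(t-\tau)-v(t)].
\end{aligned}\tag{1}
$$

All parameters except the gains are positive. The boundary conditions are no-flux, and $\Omega$ is a smooth bounded domain or a box, in any dimension. An initial datum consists of a continuous history for each variable with nonzero gain, and a continuous profile for a variable with zero gain. "Generic" means outside a meagre set of initial data. We write $\|\cdot\|$ for the $L^2(\Omega)$ norm, and $c,C$ for positive constants. We use the standard theory of such equations [18,19].

The nonlinearity satisfies $-\sigma\le\varphi'\le1$ with $\sigma=1/8$. Put

$$
\gamma=-\varphi'(j_0),\quad \delta=\frac{D_u}{D_v},\quad \gamma_T=(\sqrt T+\sqrt{\alpha\delta})^2,\quad \varepsilon_{u,v}=1+\tau g_{u,v}.
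$$

Throughout, $\varepsilon_u,\varepsilon_v>0$ and $\gamma_T<\sigma$. Without the last inequality, no value of $j_0$ gives a Turing instability. The uniform state is $u_0=\varphi(j_0)/T$, $v_0=j_0+u_0$.

**Linear response.** Let $L=-D_v\Delta$, with eigenvalues $b=D_vk^2\ge0$. Set $\tilde w=w-j_0$ and $y=\varphi(w)-\varphi(j_0)$. The deviation from the uniform state solves the linear system

$$
\begin{aligned}
\dot\xi_1&=-(T+\delta L)\xi_1+g_u[\xi_1(t-\tau)-\xi_1]+f,\\
\dot\xi_2&=-(\alpha+L)\xi_2+\alpha\xi_1+g_v[\xi_2(t-\tau)-\xi_2],
\end{aligned}\tag{2}
$$

with input $f=y$. Define

$$
h_{u,v}(\lambda)=\lambda+g_{u,v}(1-e^{-\lambda\tau}),\quad A=h_u+T+\delta b,\quad B=h_v+b.
$$

The transfer function from $f$ to $\xi_2-\xi_1$ is $-G$, where

$$
G(\lambda,b)=\frac1{Z(\lambda,b)},\qquad Z=A\Big(1+\frac{\alpha}{B}\Big).\tag{3}
$$

For $\operatorname{Re}\lambda\ge0$ and $a>0$ we have $h(\lambda)+a\neq0$. Indeed, $\operatorname{Re}h\ge0$ if $g\ge0$, while $|h-\lambda|\le|g|\tau|\lambda|<|\lambda+a|$ if $g<0$. Hence $1/A$ and $1/(B+\alpha)$ are bounded for $\operatorname{Re}\lambda\ge0$, $b\ge0$.

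The semigroup of (2) is eventually compact, so it decays exponentially in the supremum norm. Since $\varphi$ is bounded, all orbits of (1) are bounded and precompact.

**Steady states.** Let $G_0=G(0,L)$. Steady states solve $\tilde w=-G_0y$. Equivalently, $\tilde w$ has mean zero and

$$
Z_0\tilde w+y=\text{const},\qquad Z_0=T+\alpha\delta+\delta L+\alpha TL^{-1}\ge\gamma_T .\tag{4}
$$

They are therefore the critical points, at mean $j_0$, of the Ohta–Kawasaki-type energy [20]

$$
E(w)=\tfrac12\langle\tilde w,Z_0\tilde w\rangle+\tfrac12\int_\Omega\ln(1+w^2).
$$

Its Hessian is $E''=Z_0+V$ on mean-zero functions, where $V=\varphi'(w(x))$. The uniform state is Turing unstable on $\Omega$ when its Hessian $Z_0-\gamma$ has a negative direction.

A number $\lambda$ with $\operatorname{Re}\lambda\ge0$ is an eigenvalue of a steady state exactly when

$$
\psi+G(\lambda,L)V\psi=0\tag{5}
$$

has a nonzero solution. For real $\lambda>0$, this means that the self-adjoint operator $Z(\lambda,L)+V$ has a kernel. Its lowest eigenvalue is continuous in $\lambda$ and tends to $+\infty$. Consequently:

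(R) If the lowest eigenvalue of $Z(\lambda_1,L)+V$ is nonpositive for some $\lambda_1>0$, the steady state has a real eigenvalue $\lambda\ge\lambda_1$.

Letting $\lambda_1\downarrow0$ on a mean-zero test function shows that a negative direction of $E''$ implies instability, for all admissible gains. This is a form of the odd-number limitation [7].

**Lemma 1.** *A generic solution does not converge to a linearly unstable steady state.*

*Proof.* Let $S$ be the time-$2\tau$ map. It is $C^1$ with compact derivative.

We first show that its derivative has dense range. On a step of length $\tau$, the history of a controlled variable acts as a free forcing in the linearized equation. It can therefore produce any smooth target on that step. The compatibility condition at the end of the step is met by changing the forcing on an arbitrarily short interval. The uncontrolled variables obey a linear parabolic equation, whose evolution operator has dense range by backward uniqueness [19].

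At an unstable steady state, let $P_+$ project onto the multipliers of modulus greater than one, and let $P_-=1-P_+$. Choose an adapted norm and a small closed ball $U$ around the state. While two orbits remain in $U$, a difference lying in the open cone $|P_+x|>|P_-x|$ stays in the cone and grows geometrically.

Suppose that the closed set $\{x:S^nx\in U\text{ for all }n\ge n_0\}$ had an interior point. Dense range would give two points of this set whose $n_0$-th iterates differ by a vector in the cone, which is impossible. So the set is nowhere dense. The interiors of countably many such balls cover the unstable steady states. ∎

**Temporal instability.** Let $\lambda_0\in(0,\sqrt{\alpha T\delta})$ be the smaller root of

$$
\lambda^2-(\sigma-T-\alpha\delta)\lambda+\alpha T\delta=0.\tag{6}
$$

Let $\lambda_1>0$ be the unique solution of $h_u(\lambda_1)=\lambda_0$.

**Theorem 1.** *Let $\gamma\ge\gamma_T$.*

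*(a) If $\Omega$ is convex and $h_v(\lambda_1)\ge(\lambda_0+T)/\delta$, every steady state has a real eigenvalue $\lambda\ge\lambda_1$, and generic solutions do not converge. For $g_u=0$ and any $\tau>0$, the condition reads*

$$
g_v\ge\frac{(\lambda_0+T)/\delta-\lambda_0}{1-e^{-\lambda_0\tau}}.\tag{7}
$$

*(b) Fix $\Omega$, and let $g_u=0$, $g_v=\kappa/\tau$. For each sufficiently large $\kappa$ and all sufficiently small $\tau$, (7) holds and (1) has a uniform periodic solution that is linearly stable against uniform and nonuniform perturbations.*

*Proof of (a).* Let $H=\delta L+T+V$. For a nonuniform steady state, multiply (4) by $L\tilde w$ and integrate:

$$
\delta\|L\tilde w\|^2+(T+\alpha\delta)\langle\tilde w,L\tilde w\rangle+\alpha T\|\tilde w\|^2+D_v\!\int V|\nabla w|^2=0.\tag{8}
$$

Put $\chi=\alpha T\|\tilde w\|^2/\langle\tilde w,L\tilde w\rangle$. The Cauchy–Schwarz inequality and $V\ge-\sigma$ give

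$$
\alpha T\delta/\chi+T+\alpha\delta+\chi\le\sigma .
$$

By (6), $\chi\ge\lambda_0$.

On a convex domain with no-flux conditions, $\int|\operatorname{Hess}w|^2\le\int(\Delta w)^2$. Together with (8), this gives, in the sense of quadratic forms,

$$
\sum_i\langle\partial_iw,H\partial_iw\rangle\le-(\alpha\delta+\chi)\int|\nabla w|^2 .
$$

Thus the lowest eigenvalue of $H$ is at most $-\alpha\delta-\lambda_0$. The same bound holds at the uniform state, because $T-\gamma\le-\alpha\delta-2\sqrt{\alpha T\delta}$. By hypothesis,

$$
Z(\lambda_1,L)+V=H+\lambda_0+\alpha\frac{\lambda_0+T+\delta L}{h_v(\lambda_1)+L}\le H+\lambda_0+\alpha\delta .
$$

Now (R) and Lemma 1 apply.

*Proof of (b).* Condition (7) holds for large $\kappa$ and small $\tau$, since $h_v(\lambda_0)\to(1+\kappa)\lambda_0$ as $\tau\to0$.

Consider first the limiting system, in which the feedback is replaced by $-\kappa v_t$. Put $\rho=1/(1+\kappa)$ and measure time in units of $1+\kappa$. Uniform solutions obey

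$$
\rho\dot w=Tv-F(w)+\rho\alpha(j_0-w),\qquad \dot v=\alpha(j_0-w),
$$

where $F(w)=Tw+\varphi(w)$. On $w>0$, the graph of $F$ is N-shaped with two nondegenerate folds. The point $j_0$ lies between the folds because $\gamma>T$. For small $\rho$ there is therefore a hyperbolic attracting relaxation cycle, close to the singular cycle, with period of order one [21].

A perturbation $(\psi,\xi)$ of $(w,v)$ in a mode $b>0$ obeys

$$
\rho\dot\psi=(a-\rho b)\xi-K(t)\psi,\qquad \dot\xi=-\alpha\psi-b\xi,
$$

with $a=T+\delta b$ and $K=\delta b+\alpha\rho+F'(w(t))$. We have $K\ge\delta b/2$ except during the two jumps, and the exceptional times have total length $O(\rho)$ per period. Hence the positive periodic solution of $\rho\dot{\bar R}=a+1-K\bar R$ is bounded independently of $\rho$.

The ratio $R=\psi/\xi$ satisfies

$$
\rho\dot R=a-\rho b-KR+\rho R(b+\alpha R).
$$

For small $\rho$, zero is a subsolution and $\bar R$ is a supersolution. So there is a periodic solution with $0\le R\le\bar R$. The Floquet exponents are the period averages of $-b-\alpha R$ and $-K/\rho+\alpha R$, and both are negative. Fix $\rho$ so small that this holds for the finitely many nonuniform modes with $a\le2$.

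Now restore the delay. Join the variational equations of these modes to the uniform equations, and use the time $s=t/\tau$. Each $u$-component then has the form $du/ds=O(\tau)$, and each $v$-component has the form

$$
dv/ds=\kappa[v(s-1)-v(s)]+O(\tau).
$$

At $\tau=0$, the only characteristic root in the closed right half-plane is zero. It is semisimple, and its eigenfunctions are the constants. After a cutoff outside a large ball, the center manifold theorem [22] gives an exponentially attracting invariant manifold. On it the vector field is $\tau$ times that of the limiting system, up to $O(\tau^2)$ in $C^1$. The stable cycle therefore persists for small $\tau$, and is stable in all these modes.

In a mode with $a>2$, the perturbations $(\xi_1,\xi_2)$ of $(u,v)$ satisfy

$$
\tfrac{d}{dt}|\xi_1|\le-(a-1)|\xi_1|+|\xi_2|,\qquad
\tfrac{d}{dt}|\xi_2|\le-(\alpha+b+g_v)|\xi_2|+g_v|\xi_2(t-\tau)|+\alpha|\xi_1|.
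$$

The coefficients in each inequality have a negative sum, so these modes decay exponentially by comparison. ∎

**Spatial instability.** Let

$$
\Lambda=(\sigma-\gamma_T)(1+\gamma_T),
$$

and let $\rho_*$ be the least $\rho>0$ satisfying

$$
\alpha T\rho\ge\Lambda,\qquad T+\alpha\rho\ge\sigma+\frac{\Lambda^2}{\alpha^2T\rho^2}.\tag{9}
$$

**Theorem 2.** *Assume one of the following.*

*(i) $g_v=0$, $g_u\ge0$, $\tau\le1$, $\alpha\tau\le3/4$, and*

$$
\frac{\rho_*-1}{\tau}+\frac1{16}<g_u\le\frac{(2\pi-\tau)^2}{2\tau^2(\sigma-T+\alpha\tau/\pi)}.\tag{10}
$$

*(ii) $\varepsilon_u,\varepsilon_v$ are fixed with $\varepsilon_u/\varepsilon_v>\rho_*$, and $\tau$ is below a threshold that does not depend on $\Omega$ or $j_0$.*

*Then for every $\Omega$ and $j_0$:*

*(a) Every solution of (1) converges uniformly to a single steady state.*

*(b) Every steady state with $E''>0$ is exponentially stable.*

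*(c) Generic solutions converge to steady states with $E''\ge0$. These are nonuniform whenever the uniform state is Turing unstable on $\Omega$.*

*Proof.* For $\theta>0$ and $G=G(i\omega,b)$, define

$$
\Pi(\omega,b)=1+(1-\sigma)\operatorname{Re}G-\sigma|G|^2-\theta\,\frac{\operatorname{Im}G}{\omega}.
$$

Steps 1–3 derive the conclusions from the condition

$$
\inf_{\omega\in\mathbb R,\ b\ge0}\Pi>0\quad\text{for some }\theta>0.\tag{11}
$$

Steps 4–6 verify (11) under (i) and under (ii).

*Step 1: a dissipation inequality.* After an initial transient, $\xi=(u_t,v_t)$ solves (2) with input $y_t=\varphi'(w)w_t$. Let $N(t)$ be the supremum of $|\xi|$ on $[t-\tau,t]\times\Omega$. Define

$$
r=\tilde w+G_0y,\qquad
\mathcal E(w)=\int_\Omega\Big[\int_{j_0}^w y(w')\,dw'-\tilde wy\Big]-\tfrac12\langle y,G_0y\rangle .
$$

Differentiation gives $d\mathcal E/dt=-\langle r,y_t\rangle$.

Let $M_{u,v}f(t)=f(t)+g_{u,v}\int_{t-\tau}^tf$. Solving (1) for $u$ and $v$ in terms of $y$ and $\xi$ gives

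$$
r=G_0M_u\xi_1-(\alpha+L)^{-1}M_v\xi_2.\tag{12}
$$

In particular, $\|r\|_\infty\le CN$. The transfer function from the input of (2) to the right side of (12) is

$$
\frac1\lambda\Big[\frac{G_0h_u}{A}-\frac{\alpha h_v}{(\alpha+b)A(B+\alpha)}\Big]=\frac{G_0-G}{\lambda}.
$$

At $\lambda=i\omega$, its real part is $-\operatorname{Im}G/\omega$.

Fix $t<t_1$. Let $z(s)=y_s$ on $[t,t_1]$, and $z=0$ elsewhere. Let $\zeta$ be the response of (2) to $z$ with zero past, and put $\eta=\zeta_2-\zeta_1$. On $[t,t_1]$, the difference $\xi-\zeta$ solves the homogeneous system, so it is bounded by $CN(t)e^{-c(s-t)}$.

Expand $z$ in eigenfunctions of $L$ and Fourier transform in time. For a function $F(\omega,b)$, write

$$
[F]=\frac1{2\pi}\sum_b\int F(\omega,b)\,|\hat z_b(\omega)|^2\,d\omega .
$$

The space-time $L^2$ norm of $z$ is $[1]^{1/2}$, and that of $\zeta$ is at most $C[1]^{1/2}$. Replacing $\xi$ by $\zeta$ in the quadratic integrals below therefore costs at most

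$$
\mathrm{Err}=CN(t)\big(N(t)+[1]^{1/2}\big).
$$

Integrating $d\mathcal E/dt$ and using Parseval's identity gives

$$
[-\operatorname{Im}G/\omega]\le\mathcal E(t)-\mathcal E(t_1)+\mathrm{Err}.\tag{13}
$$

The slope bounds give $(y_s+\sigma w_s)(w_s-y_s)\ge0$ pointwise. Outside $[t,t_1]$ we have $(z+\sigma\eta)(\eta-z)=\sigma\eta^2\ge0$. Hence the integral of $(z+\sigma\eta)(\eta-z)$ over $\mathbb R\times\Omega$ is at least $-\mathrm{Err}$. Since $\hat\eta=-G\hat z$, this reads

$$
[1+(1-\sigma)\operatorname{Re}G-\sigma|G|^2]\le\mathrm{Err}.\tag{14}
$$

Add $\theta$ times (13) to (14), apply (11), and absorb the error with Young's inequality. We obtain

$$
c\int_t^{t_1}\|y_s\|^2ds\le\theta\big(\mathcal E(t)-\mathcal E(t_1)\big)+CN(t)^2.\tag{15}
$$

*Step 2: convergence.* Since $\mathcal E$ is bounded, (15) shows that $y_t$ is square integrable. Stability of (2) then gives

$$
\int_t^\infty\|\xi\|^2\le CN(t)^2+C\int_t^\infty\|y_s\|^2 .
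$$

The function $\xi$ also solves a linear parabolic delay system with bounded coefficients. Gronwall's inequality and $L^2$–$L^\infty$ smoothing give, for a fixed $\ell$,

$$
N(s)\le CN(t)\quad(t\le s\le t+\ell),\qquad N(s)^2\le C\int_{s-\ell}^s\|\xi\|^2 .
$$

It follows that $N\to0$. Then (15) gives $\limsup\mathcal E\le\liminf\mathcal E$, so $\mathcal E$ has a limit $\mathcal E_\infty$. Combining these estimates,

$$
I(t):=\int_t^\infty N^2\le C|\mathcal E(t)-\mathcal E_\infty|+CN(t)^2.\tag{16}
$$

Let $w_*$ be a limit point of $w(t)$. By (12), $r(w_*)=0$. On $C(\bar\Omega)$, both $r$ and $\mathcal E$ are analytic, and $\|\mathcal E'(w)\|\le C\|r(w)\|_\infty$. Moreover $r'(w_*)=1+G_0V$ is the identity plus a compact operator.

Choose a finite-rank operator $P$ such that $r'(w_*)+P$ is invertible. Then $\Xi(w)=r(w)+P(w-w_*)$ has a local analytic inverse. Put $\bar w=\Xi^{-1}(P(w-w_*))$. We have $\|w-\bar w\|_\infty\le C\|r(w)\|_\infty$, and hence

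$$
|\mathcal E(w)-\mathcal E(\bar w)|\le C\|r(w)\|_\infty^2,\qquad \|r(\bar w)\|_\infty\le C\|r(w)\|_\infty .
$$

The Łojasiewicz inequality, applied to $\mathcal E\circ\Xi^{-1}$ on the finite-dimensional range of $P$, now gives

$$
|\mathcal E(w)-\mathcal E(w_*)|\le C\|r(w)\|_\infty^\beta
$$

near $w_*$, for some $\beta\in(1,2]$.

Finitely many such neighborhoods cover the compact limit set. Thus (16) becomes $I\le CN^\beta$ for large $t$. As long as $I>0$,

$$
-\frac{d}{dt}I^{1-1/\beta}=\Big(1-\frac1\beta\Big)N^2I^{-1/\beta}\ge cN .
$$

Therefore $\int^\infty N<\infty$, which proves (a).

*Step 3: stability.* Replace $V$ by $\mu V$ in (5), with $0\le\mu\le1$. Suppose that $\lambda=i\omega\ne0$ is an eigenvalue, and put $f=\mu V\psi$, so that $\psi=-Gf$. Since $\mu V$ is real and lies in $[-\sigma,1]$,

$$
\operatorname{Im}\langle f,\psi\rangle=0,\qquad\operatorname{Re}\langle f+\sigma\psi,\psi-f\rangle\ge0 .
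$$

These relations imply $\sum_b\Pi|f_b|^2\le0$. Hence $f=\psi=0$, a contradiction.

If $E''>0$, then $Z_0+\mu V>0$ for every $\mu$, so zero is not an eigenvalue either. Eigenvalues in the right half-plane stay bounded, because $G\to0$ as $|\lambda|\to\infty$. There are none at $\mu=0$, and thus none at $\mu=1$. This proves (b). Part (c) follows from (a), (R) and Lemma 1.

*Step 4: low frequencies.* Assume (i), and set $\rho=1+\tau(g_u-\sigma/2)>\rho_*$. By (9) we can choose $\theta$ with

$$
\Lambda/\rho<\theta<\alpha T,\qquad T+\alpha\rho-\sigma\ge\theta^2/(\alpha^2T).\tag{17}
$$

The function $\Pi$ is continuous, is even in $\omega$, and tends to 1 at infinity. Also $\Pi(0,0)=1-\theta/(\alpha T)>0$. It therefore suffices to show $\Pi>0$ at the other points with $\omega\ge0$.

Write $A=X+i\omega m$, where

$$
X=T+\delta b+p,\qquad p=g_u(1-\cos\omega\tau),\qquad m=1+g_u\frac{\sin\omega\tau}{\omega}.
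$$

For $\omega\tau\le\pi$ we have $m\ge1$. The inequality $\sin x/x\ge\cos^2(x/2)$ also gives $m\ge1+\tau(g_u-p/2)$. Considering $p\le\sigma$ and $p>\sigma$ separately, we find

$$
m\ge\rho\quad\text{or}\quad X\ge\sigma+T.\tag{18}
$$

Put $e=\alpha(X-mb)/(b^2+\omega^2)$ and $Y=X+\alpha m$. Then $\operatorname{Re}Z=Y+be$ and $\operatorname{Im}Z=\omega(m-e)$, so

$$
Q:=|Z|^2\Pi=(\operatorname{Re}Z-\sigma)(\operatorname{Re}Z+1)+\omega^2(m-e)^2+\theta(m-e).
$$

Suppose $e\le0$. Then $b>0$ and $\operatorname{Re}Z\ge X(1+\alpha/b)\ge\gamma_T$. If $m\ge\rho$, this gives $Q\ge\theta\rho-\Lambda>0$. If $X\ge\sigma+T$, the first term of $Q$ is positive and the others are nonnegative.

Suppose $e>0$. Expanding $Q$ and using $(b^2+\omega^2)e^2=\alpha(X-mb)e$ gives

$$
Q\ge(Y-\sigma)(Y+1)+(\alpha X-\theta)e+\omega^2m^2-2m\omega^2e+\theta m .
$$

Put $\chi=\omega^2e\in[0,\alpha X]$. By the arithmetic-geometric mean inequality, the last four terms sum to at least

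$$
m\big(2\sqrt{(\alpha X-\theta)\chi}-2\chi+\theta\big).
$$

This is concave in $\chi$, and its smaller endpoint value is

$$
-m\big(\sqrt{\alpha X}-\sqrt{\alpha X-\theta}\big)^2\ge-\frac{m\theta^2}{\alpha T}.
$$

Either alternative in (18) gives $Y-\sigma\ge\theta^2/(\alpha^2T)$. Since $Y+1>\alpha m$, we again obtain $Q>0$.

*Step 5: high frequencies.* Let $\omega\tau\ge\pi$, and put $q=\operatorname{Im}A$ and $\nu=\alpha\tau/\pi\le1/4$. We have

$$
|G|\le\frac1{|A|},\qquad \Big|G-\frac1A\Big|\le\frac{\alpha}{\omega|A|},\qquad (1-\sigma)\alpha+\theta\le\alpha .
$$

Using $|A|\le X+|q|$, we obtain

$$
|A|^2\Pi\ge(X-\sigma)(X+1)-\nu X+q^2-\nu|q|.
$$

The right side is positive if $|q|\ge1/2$ or if $X\ge\sigma+\nu$. We show that one of these always holds.

Suppose $|q|<1/2$ and $X<\sigma+\nu$. Then $p<\sigma-T+\nu<3/8$. The identity $p^2+(q-\omega)^2=2g_up$ gives

$$
2g_up\ge(\omega-1/2)^2.\tag{19}
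$$

If $\omega\tau<2\pi$, then by (19)

$$
2\pi-\omega\tau\le\pi\sin\frac{\omega\tau}2=\pi\sqrt{\frac p{2g_u}}\le\frac{\pi p}{\omega-1/2}<\frac\tau2 .
$$

So in every case $\omega-1/2\ge2\pi/\tau-1$. Then (19) contradicts the upper bound in (10). This proves (11) under (i).

*Step 6: two gains.* Assume (ii). First replace $h_{u,v}$ by $\varepsilon_{u,v}\lambda$. After rescaling $\omega$ and $\theta$ by $\varepsilon_v$, Step 4 applies at all frequencies, with $p=0$ and $m=\rho=\varepsilon_u/\varepsilon_v$. So (11) holds for this limit. As $\tau\to0$, $G$ and $\partial_\omega G$ converge to their limits uniformly for bounded $\omega$ and all $b\ge0$. Hence so does $\Pi$.

For large $\omega$ we use the bound $|h(i\omega)+a|\ge c|\omega|$, valid for all $a\ge0$ with $c$ depending only on $\varepsilon$. For $\varepsilon<1$ it follows from the imaginary part. For $\varepsilon\ge1$ we have $\operatorname{Re}h\ge0$, and

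$$
h(i\omega)/\omega=i+(\varepsilon-1)(1-e^{-ix})/x,\qquad x=\omega\tau,
$$

is bounded away from zero. Therefore $|G|\le C/|\omega|$, and $\Pi\to1$ uniformly in $\tau$ and $b$. This proves (11) for small $\tau$. ∎

**Limits of the competition.** A uniform solution can converge only to the uniform state. If that state is unstable in the mode $b=0$, Lemma 1, applied to uniform data, gives solutions that do not converge. We use this to test both ends of the window at $j_0=\sqrt3$, where $\gamma=\sigma$.

For fixed $\varepsilon_u,\varepsilon_v$ and $\tau\to0$, the characteristic equation at $b=0$ tends to

$$
(\varepsilon_u\lambda+T)(\varepsilon_v\lambda+\alpha)=\sigma\varepsilon_v\lambda .
$$

It has unstable roots when $\varepsilon_u/\varepsilon_v<\rho_H:=(\sigma-T)/\alpha$. So $\rho_*$ cannot be lowered below $\rho_H$. On the other hand, substitution in (9) gives

$$
\rho_H<\rho_*\le\rho_H+\frac{\Lambda^2}{\alpha T(\sigma-T)^2}\qquad\text{if }\Lambda\le T(\sigma-T).
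$$

Near the Turing onset, the threshold for global convergence thus agrees with the linear Hopf threshold up to $O((\sigma-\gamma_T)^2)$.

For the upper end, take $g_v=0$, $g_u=\Gamma/\tau^2$ and $\lambda=(2\pi i+s)/\tau$. The characteristic equation becomes

$$
1-e^{-s}=-\frac{\tau(2\pi i+s)}{\Gamma}+\frac{\tau^2(\sigma-T)}{\Gamma}+O(\tau^3).
$$

By the implicit function theorem it has a root with

$$
\operatorname{Re}s=\tau^2\Big(\frac{\sigma-T}{\Gamma}-\frac{2\pi^2}{\Gamma^2}\Big)+O(\tau^3).
$$

Global convergence therefore fails for small $\tau$ whenever $\Gamma>2\pi^2/(\sigma-T)$. This is exactly the limit of the upper bound on $\tau^2g_u$ in (10).

## III. TWO-DIMENSIONAL EXAMPLE

We evaluate the formulas for the setting of [8]. The domain is a square of side 100, and

$$
D_u=0.1,\quad D_v=0.348,\quad\alpha=0.08,\quad j_0=2,\quad T=0.03,\quad\tau=0.1 .
$$

These values give $\gamma=0.12$, $\gamma_T\approx0.1055$, $\rho_*\approx8.98$ and $\lambda_0\approx0.01137$. The mode $\cos(16\pi x/100)$ has $Z_0\approx0.1056<\gamma$, so the uniform state is Turing unstable. Without feedback it is also Hopf unstable, since $\gamma>T+\alpha$.

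If $g_v=0$ and $80\le g_u\le1.9\times10^4$, Theorem 2 applies. Every solution becomes stationary, and a generic solution ends in a nonuniform pattern. No periodic, mixed-mode or chaotic solution remains.

If $g_u=0$ and $g_v\ge117$, Theorem 1(a) applies. Every steady state, including stripes and spots of any amplitude, is unstable with growth rate at least $0.0113$.

The growth-rate comparison in [8] places the Turing mode ahead again for $g_v>15.3$. The last result shows that this comparison cannot predict the final state, because at large $g_v$ no stationary pattern is stable.

## IV. CONCLUSIONS

We have proved that delayed feedback controls the competition between spatial and temporal order in the full nonlinear model. In the window (10), feedback on $u$ brings every solution to rest. It stabilizes every steady state with $E''>0$, and no admissible gains can stabilize a steady state at which $E''$ has a negative direction. Feedback on $v$ satisfying (7) leaves no stable steady state on a convex domain. Both conditions are explicit and independent of the size of the domain.

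Some questions remain open. The theorems do not cover the gains between the two regimes, which include the moderate values simulated in [8]. The lower end of (10) is shown to be sharp only near the Turing onset. The thresholds in Theorem 1(b) are not explicit and depend on the domain, and the uniform oscillation may coexist with other time-dependent attractors.
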